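\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sP}{\mathcal P}
\newcommand{\sK}{\mathcal K}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sG}{\mathcal G}
\newcommand{\tA}{\tilde A}
\newcommand{\tB}{\tilde B}
\newcommand{\tE}{\tilde E}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
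\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}

\begin{document}

\title{A Chevalley theorem for quotients of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains showed, by classification and computer calculation, that the quotient
of an abelian variety by an irreducible crystallographic reflection group is
a weighted projective space, with five exceptions in characteristics 2, 3
and 5. We replace this by a criterion without exceptions. In any
characteristic, a finite quotient $A/G$ is a weighted projective space if
and only if $G$ is irreducible and crystallographic and $\sO_{A/G}$ is
locally a direct summand of $\sO_A$. The proof of this uses no
classification and no computer. We also translate the criterion into a
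condition on point stabilizers which explains the five exceptions, and we
describe all finite quotients of abelian varieties with the direct summand
property.
\end{abstract}

\tableofcontents

\section{Introduction}

That a finite complex reflection group has polynomial invariants was proved
by Shephard and Todd \cite{ST} from their list of such groups, and by
Chevalley \cite{Ch} with an argument which needs only that the order of the
group be invertible. The analogous question for abelian varieties was studied
for Weyl groups in \cite{Lo,KP1,BS}. Bernstein and Schwarzman \cite{BS}
conjectured that the quotient by any irreducible crystallographic reflection
group is a weighted projective space. After some further individual cases
(see for instance \cite{MM}), Rains \cite{R} proved the conjecture and
extended it to every characteristic, apart from five examples on
supersingular abelian varieties. His proof classifies the actions and then
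treats them in turn, several of them by machine. He names a
classification-free proof as the main remaining problem. The first obstacle he
points to is the five examples, since no property was known which separates
them from the cases that work.

We supply such a property, and with it a uniform proof. Our main result
(Theorem \ref{thm:main}) is that for an arbitrary finite group $G$, in
arbitrary characteristic, $A/G$ is a weighted projective space exactly when
$G$ is an irreducible crystallographic reflection group and $\sO_{A/G}\to
\sO_A$ splits locally. The splitting is automatic when the characteristic
divides the order of no point stabilizer. In particular we obtain a
classification-free proof of the Bernstein--Schwarzman conjecture and of its
extension to good characteristic. The splitting also forces two elementary
conditions on point stabilizers, and we check by hand that each of the five
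examples violates one of them. Together with \cite{R}, this shows that those
conditions are necessary and sufficient as well. Finally, Theorem
\ref{thm:general} describes $A/G$ whenever the splitting holds, with no
assumption that $G$ is irreducible or generated by reflections.

The criterion is modelled on a theorem of Broer \cite{Br}, proved using
classification, that an irreducible \emph{linear} group has polynomial
invariants if and only if it is generated by reflections and has the direct
summand property. In a different direction, Jiang and Luo \cite{JL} use
reflection groups to prove that certain smooth complex varieties with Galois
endomorphisms have polynomial Cox rings.

Our argument follows Chevalley's in showing that a syzygy of least degree is
invariant under every reflection. Divided differences do not act on the
homogeneous coordinate ring of $A$, so we use instead the $\PP^1$-bundle
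obtained by dividing $A$ by the reflections with a given root curve. We also
allow line bundles of fractional degree, obtained from the multiplication maps
as in \cite{JP}. In characteristic $p$ the result is a perfect ring of theta
functions, whose syzygies we control with the Fourier--Mukai transform
\cite{Mu}. In bad characteristic, Chevalley's argument produces only
``generalized invariants'' in the spirit of Kac and Peterson \cite{KP2}, who
proved in the linear case that these generate a complete intersection. We
prove the corresponding fact by the method of Lech \cite{Le} and Kunz
\cite{Ku}. The direct summand property then lets us replace the generalized
invariants by true ones.

One implication still depends on classification: we deduce the
\emph{sufficiency} of the conditions on stabilizers from \cite{R}. Thus we
have no uniform proof that real and complex groups satisfy our criterion in bad
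characteristic. We also consider only the line bundle which generates the
class group of $A/G$, and not the other bundles in Rains's second theorem.

Section 2 states the theorems and makes some reductions. Section 3 introduces
the ring of theta functions, Section 4 constructs the generalized invariants,
and Section 5 turns them into invariants. Section 6 treats the five examples.

\medskip
{\bf Notation}. The ground field $k$ is algebraically closed of
characteristic $p\ge0$, and $A$ is an abelian variety of dimension $n\ge1$
with dual $\hat A$. We write $\Aut(A)$ for the automorphisms of $A$ as a
variety, and $\Lin(g)x=gx-g0$. Direct images under affine morphisms are often
omitted.

\section{Finite groups acting on abelian varieties}

\subsection{The main theorems}

Let $G\subset\Aut(A)$ be a finite group, with quotient $\pi:A\to X=A/G$. Fix
a $\Lin(G)$-invariant polarization, to which orthogonality will refer. We
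recall some terms from \cite[\S2.1]{R}. A \emph{reflection} is an element
$s\ne1$ fixing a hypersurface pointwise. Equivalently, the image $E_s$ of
$\Lin(s)-1$ is an elliptic curve, the \emph{root curve}, and $s0\in E_s$.
Then $\Lin(s)$ is trivial on $E_s^\perp$. Make the root curves into a graph
by joining those which are not orthogonal. A group generated by reflections is
\emph{irreducible} if this graph is connected and the root curves span $A$;
equivalently, one orbit of root curves spans $A$. In that case, let $A^+$ be
the quotient of the product $\prod E$ of the root curves by the reduced
identity component of the kernel of $\prod E\to A$. The group is
\emph{crystallographic} if the group scheme of lifts of $G$ to $A^+$ is
generated by reflections.

We say that $(A,G)$ has the \emph{direct summand property} at $x\in A$ if
$\sO_X\to\pi_*\sO_A$ splits near $\pi(x)$, and omit ``at $x$'' if this holds
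everywhere. It is equivalent to ask that $\hat\sO_{A,x}^{G_x}\to\hat\sO_{A,x}$
split, where $G_x$ is the stabilizer. So the property holds if $p\nmid|G_x|$.

Let $W_x\subset G_x$ be the subgroup generated by reflections. Call $x$ a
\emph{Steinberg point} if:
\begin{itemize}
\item[(S1)] the index $[G_x:W_x]$ is not divisible by $p$;
\item[(S2)] in case $A$ is supersingular, the tangent lines to the root curves
  of $W_x$ span the tangent space of the abelian subvariety generated by those
  curves.
\end{itemize}

\begin{thm}\label{thm:main}
Let $G\subset\Aut(A)$ be a finite group containing no nonzero translation. The
following are equivalent.
\begin{itemize}
\item[(a)] $A/G$ is a weighted projective space.
\item[(b)] $G$ is an irreducible crystallographic reflection group, and
  $(A,G)$ has the direct summand property.
\item[(c)] $G$ is an irreducible crystallographic reflection group, and every
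  point of $A$ is a Steinberg point.
\end{itemize}
\end{thm}

\begin{rem}
Any finite subgroup scheme of $\Aut(A)$ reduces to this case on dividing by
its translations. Classification enters only in (c)$\Rightarrow$(a).
\end{rem}

\begin{thm}\label{thm:general}
Let $G\subset\Aut(A)$ be any finite group. Then $(A,G)$ has the direct summand
property if and only if $A/G\cong(\PP_1\times\dots\times\PP_r\times B)/\sK$,
where the $\PP_i$ are weighted projective spaces, $B$ is an abelian variety,
and $\sK$ is a finite group scheme acting freely in codimension 1 and with
linearly reductive stabilizers.
\end{thm}

\subsection{Reduction to root pairs}\label{ss:cover}

Call $(A,G)$ a \emph{root pair} if $G$ is an irreducible reflection group,
possibly containing translations, and $A=A^+$. The last condition says that
the kernel of $\prod E\to A$ is an abelian variety.

Let $G$ be arbitrary. Applying the construction of $A^+$ to each connected
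component of the graph of root curves gives abelian varieties
$A_1,\dots,A_r$. Let $B$ be the orthogonal complement of all the root curves.
Then
\[
A':=A_1\times\dots\times A_r\times B\to A
\]
is a $\Lin(G)$-equivariant isogeny, with kernel $K$ say. The lifts of $G$ to
$A'$ form a finite group scheme $G'$, an extension of $G$ by $K$. Each root
curve embeds in $A'$ and meets $K$ trivially. Hence a reflection $s$ has
exactly one lift which is a reflection, namely the one taking $0$ into $E_s$.
This lift commutes with $K$, because $(\Lin(s)-1)K\subset K\cap E_s=0$.

The lifted reflections belonging to the $i$th component generate a finite group
$W_i$ which acts only on $A_i$, and $(A_i,W_i)$ is a root pair. The group
$W'=\prod W_i$ is normal in $G'$. Put
\[
X'=A'/W'=A_1/W_1\times\dots\times A_r/W_r\times B,\qquad \sK=G'/W',
\]
so that $X=X'/\sK$. By construction, $G$ is an irreducible crystallographic
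reflection group if and only if $r=1$, $B=0$ and $\sK=1$.

\begin{lem}\label{lem:free}
The action of $\sK$ on $X'$ is free in codimension 1.
\end{lem}

\begin{proof}
Outside a subset of codimension 2, the nontrivial elements of $G_x$ are
reflections with a common root curve $E$. Let $x'\in A'$ lie over such a point
$x$. The lifts of these reflections move $x'$ by elements of $K\cap E=0$, so
they fix it. Thus the stabilizer $W$ of $x'$ in $G'(k)$ lies in $W'$. It
follows that $\sK(k)$ acts freely at the image of $x'$, and that $A'/W\to X'$
is \'etale at $x'$. The identity component $\sK^0=K^0$ acts freely on $A'/W$.
This is clear if $W=1$, and otherwise it holds because $K$ acts freely on
$A'/E$.
\end{proof}

An integral in the group algebra of $\sK$ defines an operator $\Tr$ taking any
representation to its invariants. For a quotient of a normal variety by an
action which is free in codimension 1, $\Tr:\sO_{X'}\to\sO_X$ generates
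$\mathcal{H}om_X(\sO_{X'},\sO_X)$ as an $\sO_{X'}$-module
\cite[Theorem A]{CR}.

\begin{lem}\label{lem:ascend}
Suppose $(A,G)$ has the direct summand property at $x$. Then over a
neighborhood of $\pi(x)$:
\begin{itemize}
\item[(i)] there is $c\in\sO_{X'}$ with $\Tr(c)=1$;
\item[(ii)] the stabilizers of $\sK$ on $X'$ are linearly reductive;
\item[(iii)] $\sO_{X'}\to\sO_{A'}$ splits.
\end{itemize}
In particular, if $(A,G)$ has the direct summand property, then so does each
$(A_i,W_i)$.
\end{lem}

\begin{proof}
Since $A'\to A$ is finite and flat, there is locally a retraction
$\sO_{A'}\to\sO_X$. By adjunction it has the form $\Tr\circ\psi$ with
$\psi:\sO_{A'}\to\sO_{X'}$ linear over $\sO_{X'}$. Taking $c=\psi(1)$ gives
(i). On any equivariant $\sO_{X'}$-module, $m\mapsto\Tr(cm)$ is then a
functorial projection onto the invariants. So taking invariants is exact, and
applying this to modules on an orbit gives (ii). The ideal of all values
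$\psi(1)$, as $\psi$ varies, commutes with flat base change, and is therefore
$\sK$-stable. It thus contains $\Tr(c)=1$, which is (iii).
\end{proof}

\begin{prop}\label{prop:steinberg}
If $(A,G)$ has the direct summand property at $x$, then $x$ is a Steinberg
point.
\end{prop}

\begin{proof}
We may replace $G$ by $G_x$ and take $x=0$. Then $G_x/W_x$ is a subgroup of
$\sK$ fixing the image $\bar0$ of the origin in $X'$. Lemma
\ref{lem:ascend}(ii) gives (S1).

The tangent lines to the root curves span $\Lie(\prod A_i)$. So if (S2) fails,
then $\prod A_i\to A$ has nonreduced kernel. By supersingularity that kernel
contains a copy of $\alpha_p$. Now a $W'$-invariant function near $0$ has
differential vanishing on each $\Lie(E_s)$, since $E_s\to E_s/\langle
s\rangle$ is ramified at $0$. The differential therefore vanishes on
$\Lie(\alpha_p)$. Hence $\alpha_p$ fixes $\bar0$, contradicting Lemma
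\ref{lem:ascend}(ii).
\end{proof}

For an abelian subvariety $B_0\subset A$, let $H(B_0)$ be the group of $g\in
G$ such that $\Lin(g)$ is trivial on $B_0$. The next lemma is the analogue of
\cite[Theorem 1]{Br}.

\begin{lem}\label{lem:parabolic}
If $(A,G)$ has the direct summand property, then so does $(A,H(B_0))$.
\end{lem}

\begin{proof}
Translations by $B_0$ commute with $H=H(B_0)$. For any $x\in A$ and general
$y\in B_0$ we have $G_{x+y}=H_{x+y}$. So the property holds for $H$ at $x+y$,
and hence at $x$.
\end{proof}

\subsection{Divisors}

Let $(A,G)$ be a root pair. For a root curve $E$, let $G_E$ be the group
generated by the reflections with root curve $E$. The morphism $A/G_E\to A/E$
pulls back, along the isogeny $E^\perp\to A/E$, to the projection
$(E/G_E)\times E^\perp\to E^\perp$. It is therefore a $\PP^1$-bundle.

\begin{lem}\label{lem:cl}
Pullback embeds $\Cl(X)$ in $\NS(A)$, and the image is generated by an ample
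class. Let $L$ be the equivariant line bundle on $A$ obtained from the ample
generator $\sO_X(1)$. Any equivariant line bundle which, for every $E$, is
$G_E$-equivariantly a pullback from $A/G_E$ is a power of $L$.
\end{lem}

\begin{proof}
Suppose $\pi^*\Delta$ is algebraically trivial. The pullback $\Delta_E$ of
$\Delta$ to $A/G_E$ has degree 0 on the fibers, so its class comes from
$A/E$. Thus $\pi^*\Delta$ is trivial on every $E$. Since $A=A^+$, the map
$\hat A\to\prod\hat E$ is injective, so $\pi^*\Delta$ is the divisor of a
function $u$. Since $\Pic(A/E)\to\Pic(A)$ is injective, each $\Delta_E$ is
principal. So $u$ is invariant under every $G_E$, and $\Delta$ is principal.

An invariant class in $\NS(A)$, viewed as a symmetric element of
$\End(A)\otimes\Q$, acts on each root curve by a rational scalar. These
scalars agree on curves which are not orthogonal. Hence $\NS(A)^G$ has rank 1,
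which proves the first claim.

For the last claim, choose an invariant rational section. Its divisor is
$G$-invariant and is a pullback from each $A/G_E$. The inertia group of any
prime divisor lies in some $G_E$, so the divisor is a pullback from $X$.
\end{proof}

Put $R=\bigoplus_{j\ge0}H^0(X,\sO_X(j))=\bigoplus_{j\ge0}H^0(A,L^j)^G$. The
core of the paper is the following.

\begin{thm}\label{thm:poly}
If $(A,G)$ is a root pair with the direct summand property, then $R$ is a
polynomial ring on $n+1$ homogeneous generators.
\end{thm}

For $n=1$ this is clear, as $X\cong\PP^1$. We argue by induction on $n$. Until
Subsection \ref{ss:end} we assume that $n\ge2$, that $p>0$, and that $k$ is
uncountable. The last assumption is harmless, since we may enlarge $k$.

\section{Theta functions of fractional degree}

\subsection{The universal isogeny}

The first two subsections apply to any abelian variety with an ample line
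bundle $L$. Let $\tA$ be the inverse limit of copies of $A$ under the
multiplication maps $[m]$. Isogenies induce isomorphisms of these limits.
Since $[p]$ factors through Frobenius, $\tA$ is a perfect scheme. The group
$\Pic(\tA)$ is a $\Q$-vector space, and a line bundle on $\tA$ has a
\emph{class} in $\NS(A)\otimes\Q$. The bundles $\sP_\alpha$ of class 0 are
parametrized by $\Pic^0(\tA)=\hat A(k)/\text{torsion}$.

Cohomology on $\tA$ is the direct limit of cohomology at finite levels. An
ample bundle has only $H^0$, and the inverse of an ample bundle has only $H^n$.
Both are nonzero. (The sheaf $[m]_*\sO_A/\sO_A$ has a filtration by line
bundles of class 0, so the transition maps are injective.) The bundles
$\sP_\alpha$ have no cohomology except for $H^0(\sO)=k$, since $[p]$ kills
$H^i(A,\sO_A)$ for $i>0$.

Choose a compatible system of powers $L^x$, $x\in\Q$, and put
\[
\Theta=\bigoplus_{x\in\Q}H^0(\tA,L^x),\qquad
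\Theta(\alpha)=\bigoplus_{x\in\Q}H^0(\tA,L^x\otimes\sP_\alpha).
\]
Then $\Theta$ is a perfect graded domain of transcendence degree $n+1$.

\begin{lem}\label{lem:koszul}
Let $g_0,\dots,g_n\in\Theta$ be homogeneous of positive degree with no common
zero, and let $h$ be the sum of their degrees.
\begin{itemize}
\item[(i)] They form a regular sequence on $\Theta(\alpha)$, which is thus a
  graded free $k[g_0,\dots,g_n]$-module.
\item[(ii)] The quotient $V^\alpha=\Theta(\alpha)/(g_0,\dots,g_n)
  \Theta(\alpha)$ is nonzero in every degree $y$ with $0<y<h$. It vanishes in
  all other degrees, except that $V^0_0=k$.
\item[(iii)] For $j\le n$, the ring $\Theta/(g_0,\dots,g_{j-1})$ injects into
  the ring of sections on the zero scheme of $g_0,\dots,g_{j-1}$.
\end{itemize}
\end{lem}

\begin{proof}
The terms of the twisted Koszul complexes have cohomology only in degrees $0$
and $n$. The hypercohomology spectral sequence gives (i) and (iii), and embeds
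$V^\alpha_y$ in $H^n(L^{y-h}\otimes\sP_\alpha)$, which is zero for $y\ge h$.
Degrees $y\le0$ are clear.

For $0<y<h$, take $t\in\Z[1/p]$ slightly less than $y/h$, and take
$0\ne\theta\in\Theta(\alpha)$ of degree $y-th$. By (i) applied to $p$-power
roots of the $g_i$, the element $\theta(g_0\cdots g_n)^t$ vanishes in
$V^\alpha$ only if $\theta\in(g_0^{1-t},\dots,g_n^{1-t})\Theta(\alpha)$. The
degree of $\theta$ is too small for this.
\end{proof}

\subsection{Line bundles of small class}

Let $C$ be a bounded complex of vector bundles of finite rank on $\tA$, and put
$\Phi(\sL)=\mathbb H^0(\tA,C\otimes\sL)$. The complex comes from some finite
level, which for the next lemma we rename $A$.

\begin{lem}\label{lem:fm}
There is a coherent sheaf $\sT$ on $\hat A$ with the following properties.
\begin{itemize}
\item[(i)] For $\alpha\in\hat A(k)$, the space $\Phi(\sP_\alpha)$ is the direct
  sum of the Matlis duals of the stalks $\sT_\beta$, over all $\beta$ with
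  $\beta-\alpha$ torsion.
\item[(ii)] If $\sT=0$, then $\Phi(\sL)=0$ for all ample $\sL$ of sufficiently
  small class.
\item[(iii)] If $\sT$ has support $\hat A$, then $\Phi(\sL)\ne0$ for all $\sL$
  of sufficiently small class with $\sL^{-1}$ ample.
\end{itemize}
\end{lem}

\begin{proof}
Let $\sS$ be the Fourier--Mukai equivalence \cite[Theorem 2.2]{Mu},
normalized so that $\sS(\sP_\alpha)=k_\alpha[-n]$ for line bundles
$\sP_\alpha$ on $A$. It commutes with direct limits and satisfies
$\sS[m]_*=[m]^*\sS$. Put $Q=\sS(C^\vee)[n]$ and $\sT=\mathcal H^0(Q)$. View a
line bundle $\sL$ on $\tA$ as a quasicoherent sheaf on $A$. Then
\[
\Phi(\sL)=\Hom(Q,\sS(\sL)[n]).
\]

For $\sL=\sP_\alpha$, the object $\sS(\sL)[n]$ is an increasing union of the
sheaves $\sO_{\alpha+\hat A[m]}$. The schemes $\hat A[m]$ are Gorenstein, and
as $p>0$ they exhaust the formal neighborhoods of the torsion points. So the
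union is the direct sum of the injective hulls of the $k_\beta$. This proves
(i).

If $N$ is an ample line bundle on $\hat A$, then $N^{-1}=\sS(U)$ and
$N=\sS(U')[n]$ for vector bundles $U$ and $U'$. On $\tA$, both $U$ and
$U'^\vee$ become sums of ample line bundles \cite[Proposition 3.11]{Mu}. Hence,
once the class of $\sL$ is small enough in terms of $N$,
\begin{equation}\label{eq:small}
\Ext^i(N^{-1},\sS(\sL))\ne0\iff i=n,\qquad
H^i(N^{-1}\otimes\sS(\sL)[n])\ne0\iff i=0.
\end{equation}
Resolve each cohomology sheaf of $Q$ and of $Q^\vee$ on the left by sums of
such bundles $N^{-1}$. Only the first $n+1$ terms of each resolution matter
below, so only finitely many $N$ are involved.

If $\sL$ is ample, then $\sS(\sL)$ is a sheaf. By \eqref{eq:small}, the
cohomology sheaves of $Q$ have $\Ext^i(-,\sS(\sL))=0$ for $i<n$, and this also
holds for $i>n$ by dimension. Thus $\Phi(\sL)=\Ext^n(\sT,\sS(\sL))$, which
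gives (ii).

If $\sL^{-1}$ is ample, then $\mathcal W=\sS(\sL)[n]$ is a direct limit of
vector bundles, so a flat sheaf. By \eqref{eq:small}, the cohomology sheaves of
$Q^\vee\otimes\mathcal W$ have no higher cohomology. Thus
$\Phi(\sL)=H^0(\mathcal H^0(Q^\vee)\otimes\mathcal W)$. In case (iii) the sheaf
$\mathcal H^0(Q^\vee)$ has positive rank, so it contains some $N^{-1}$, and
\eqref{eq:small} gives $\Phi(\sL)\ne0$.
\end{proof}

\subsection{Blocks}

We return to our root pair, so that $R\subset\Theta$. A \emph{block} is a root
pair $b=(A_b,W_b)$ which arises as one of the $(A_i,W_i)$ when Subsection
\ref{ss:cover} is applied to $(A,H(B_0))$ for some $B_0\ne0$. A block is
determined by a set of root curves, so there are finitely many. Taking
$B_0=E^\perp$ shows that each $(E,G_E)$ is a block, which we denote by $E$.

A block has dimension less than $n$. It has the direct summand property by
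Lemmas \ref{lem:parabolic} and \ref{lem:ascend}. By induction, the ring $R_b$
attached to it is a polynomial ring.

Let $B_b$ be the orthogonal complement of the image of $A_b$, so that
$\tA=\tA_b\times\tB_b$. There is a finite morphism $(A_b/W_b)\times B_b\to X$.
The pullback of $\sO_X(1)$ is the exterior product of some $\sO(e_b)$,
$e_b>0$, with a line bundle on $B_b$. We regrade $R_b$ by $e_b^{-1}\Z$,
making it a graded subring of $\bigoplus_xH^0(\tA_b,L^x)$. This gives graded
rings
\[
R\ \subset\ \Theta^b:=\bigoplus_x(R_b)_x\otimes H^0(\tB_b,L^x)\ \subset\ \Theta.
\]
Lemma \ref{lem:koszul} applies on $A_b$ to the generators of $R_b$. We write
$h_b$ for the sum of their degrees. Projecting onto the basis element $1$ of the
free $R_b$-module $\bigoplus_xH^0(\tA_b,L^x)$ gives a $\Theta^b$-linear
retraction $\rho_b:\Theta\to\Theta^b$.

Fix a common multiple $e$ of the $e_b$.

\section{Generalized invariants}

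\subsection{Syzygies}

The following is our substitute for Chevalley's lemma.

\begin{prop}\label{prop:syz}
Let $F$ be a graded free $\Theta$-module with finitely many generators, all of
positive degree, and let $\phi:F\to\Theta$ be homogeneous of degree 0. Suppose
that for each block $b$ we are given a basis of $F$, with degrees in
$e_b^{-1}\Z$, which $\phi$ maps into $\Theta^b$. Let $F^b$ be the
$\Theta^b$-span of this basis. Then $\ker\phi$ is generated by homogeneous
elements $z_1,z_2,\dots$ such that, for all $l$ and $b$,
\begin{equation}\label{eq:tri}
z_l\in F^b+\sum_{l'<l}\Theta z_{l'}.
\end{equation}
\end{prop}

\begin{proof}
We choose the $z_l$ in order of degree, finitely many in each degree. At any
stage, those already chosen define a complex $F'\to F\to\Theta$ of finitely
generated free modules. By \eqref{eq:tri}, for each $b$ there are bases in
which the matrices of this complex have entries in $\Theta^b$, and the degrees
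of the basis elements lie in $e_b^{-1}\Z$.

Let $C$ be the corresponding complex of sums of powers of $L$ on $\tA$, placed
in degrees $-1,0,1$, and define $\Phi$ as in Lemma \ref{lem:fm}. If the class of
$\sL$ is a multiple of that of $L$, then the terms of $C\otimes\sL$ have no
$H^1$, because $n\ge2$. In that case $\Phi(\sL)$ is the middle homology of the
complex of global sections.

Identify $\NS(A)\otimes\Q$ with the elements of $\End(A)\otimes\Q$ fixed by the
Rosati involution $\dagger$ of $L$, so that $L^x$ has class $x$. Let $\Omega$ be
the set of classes $\xi$ such that $\Phi(\sL)=0$ for every $\sL$ of class
$\xi$. Call $x\in\Q$ \emph{exact} if it is an interior point of $\Omega$.

\medskip
\noindent\emph{Step 1. Let $\mathcal I$ be the open interval between two
consecutive elements of $e^{-1}\Z$. If one rational point of $\mathcal I$ is
exact, then all are.}

Let $E$ be a root curve, $B=E^\perp$, and $\varpi$ the orthogonal projection
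onto $E$. Write a class as
\[
\xi=x\varpi+\nu+\nu^\dagger+\gamma,\qquad
\nu=\varpi\xi(1-\varpi),\quad\gamma=(1-\varpi)\xi(1-\varpi),
\]
with $x\in\Q$. If $x\ne0$, the graph of $-x^{-1}\nu$ is a complement to $\tE$
which is orthogonal to it for $\xi$. A line bundle $\sL$ of class $\xi$ is an
exterior product for this decomposition. So its derived direct image on $\tB$ is
$R\Gamma(\tE,\sL)\otimes\sN$, where $\sN$ is a line bundle of class
$\gamma-x^{-1}\nu^\dagger\nu$.

Now let $x\in\mathcal I$, and choose $j\in\Z$ with $\mathcal I\subset
(j/e_E,(j+1)/e_E)$. Consider the affine morphism
$\sigma:\tE\times\tB\to\PP^1\times\tB$, where $\PP^1=E/G_E$. The pullback of
$\sO_{\PP^1}(1)$ has class $\varpi/e_E$. The resolution of the diagonal of
$\PP^1$, applied to $\sigma_*\sL(-j)$, gives an exact sequence
\begin{equation}\label{eq:beil}
0\to\bigoplus\sO(j)\boxtimes\sN_0\to\sigma_*\sL\to
\bigoplus\sO(j-1)\boxtimes\sN_1\to0.
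\end{equation}
Here both sums are nonempty, and $\sN_i$ has class
\[
\gamma_i=\gamma-\bigl(x-(j+i)/e_E\bigr)^{-1}\nu^\dagger\nu .
\]
If $\sL$ is an exterior product $\sL_E\boxtimes\sN$, then $\sN_0=\sN_1=\sN$ and
the sequence splits, since $H^1(\PP^1,\sO(1))=0$.

The complex $C$ is the pullback of a complex $C_E$ on $\PP^1\times\tB$, so
$\Phi(\sL)=\mathbb H^0(C_E\otimes\sigma_*\sL)$. Let $x'\in\mathcal I$ be any
rational number. If $\xi_i:=x'\varpi+\gamma_i$ lies in $\Omega$, the split case
of \eqref{eq:beil} shows that $\mathbb H^0(C_E\otimes-)$ kills both
$\sO(j)\boxtimes\sN_i$ and $\sO(j-1)\boxtimes\sN_i$. Therefore
\begin{equation}\label{eq:move}
\xi_0,\xi_1\in\Omega\quad\Longrightarrow\quad\xi\in\Omega.
\end{equation}

Let $\End(A)\otimes\mathbb R$ act on itself by left multiplication, with the
inner product defined by the trace and $\dagger$, and use the operator norm. For
$\xi$ near $x'$ we have
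\[
\xi_i-x'=(1-\varpi)(\xi-x')(1-\varpi)+O(\|\xi-x'\|^2),
\]
uniformly for $x'$ in a compact subinterval of $\mathcal I$. Since the root
curves span $A$, the product of the orthogonal projections $1-\varpi$ over all
root curves has norm less than 1. So there are $\delta>0$ and $\lambda<1$,
depending only on the subinterval, with the following property. If
$\|\xi-x'\|<\delta$ and we apply \eqref{eq:move} once for each root curve in
turn, then all the resulting classes lie within $\lambda\|\xi-x'\|$ of $x'$. If
$x'$ is exact, finitely many repetitions bring them all into $\Omega$. Thus
$\Omega$ contains the ball of radius $\delta$ about $x'$, and the claim follows.

\medskip
\noindent\emph{Step 2. Let $D\in e^{-1}\Z$, and suppose that the rational points
of $(D-1/e,D)$ are exact. Then $\Phi(L^D\otimes\sP_\alpha)=0$ for $\alpha\ne0$.
Moreover $\Phi(L^D)$ has finite dimension, and for every $b$, each of its
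elements is represented by a cycle in $F^b$.}

Let $Z$ be the set of $\alpha\in\Pic^0(\tA)$ with
$\Phi(L^D\otimes\sP_\alpha)\ne0$. Apply Lemma \ref{lem:fm} to $C\otimes L^D$. By
part (iii), the support of $\sT$ is a proper subset. By part (i), a very general
$\alpha$ does not lie in $Z$.

For a block $b$, write $\alpha=(\alpha',\alpha'')$ according to
$\tA=\tA_b\times\tB_b$. By Lemma \ref{lem:koszul}, the sections of the bundles
$L^x\otimes\sP_{\alpha'}$ on $\tA_b$ form a module $R_b\otimes V^{\alpha'}$. Our
matrices may be taken to have entries in $\Theta^b$, so
\begin{equation}\label{eq:dec}
\Phi(L^D\otimes\sP_\alpha)=\bigoplus_yV^{\alpha'}_y\otimes N_y(\alpha'').
\end{equation}
Here $N_y(\alpha'')$ is the middle homology of the complex in which a generator
of degree $d$ contributes $(R_b)_{D-y-d}\otimes
H^0(\tB_b,L^{D-d}\otimes\sP_{\alpha''})$. It does not depend on $\alpha'$. By
Lemma \ref{lem:koszul}(ii):
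\begin{equation}\label{eq:spread}
\text{if $N_y(\alpha'')\ne0$ for some $0<y<h_b$, then }
\Pic^0(\tA_b)\times\{\alpha''\}\subset Z.
\end{equation}
The hypothesis of \eqref{eq:spread} holds whenever $\alpha\in Z$ and
$\alpha'\ne0$.

Suppose $0\ne\alpha\in Z$. Then $\alpha$ has nonzero component along some root
curve $E_1$. List all the root curves $E_1,E_2,\dots$ so that each after the
first fails to be orthogonal to some earlier one. We claim that
$\alpha+\beta_1+\dots+\beta_i\in Z$ for very general $\beta_l\in\Pic^0(\tE_l)$.
Indeed, the component of this sum along $E_{i+1}$ depends nontrivially on the
$\beta_l$, so it is nonzero, and \eqref{eq:spread} gives the next case. Since
the root curves span $A$, the set $Z$ contains a very general point. This is a
contradiction.

Thus $Z\subset\{0\}$. The support of $\sT$ consists of torsion points, so it is
finite, $k$ being uncountable. Hence $\Phi(L^D)$ has finite dimension. By
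\eqref{eq:spread}, only $y=0$ contributes to \eqref{eq:dec} at $\alpha=0$. That
summand consists of the classes of cycles in $F^b$.

\medskip
\noindent\emph{Step 3.} We begin with $F'=0$, for which all negative $x$ are
exact, and with $D=0$. Given the hypothesis of Step 2, adjoin to the $z_l$
cycles representing a basis of $\Phi(L^D)$. These satisfy \eqref{eq:tri}. If
there are any, then $F^b$ is nonzero in degree $D$, so $D\in e_b^{-1}\Z$. For the
enlarged complex, $\Phi(L^D\otimes\sP_\alpha)=0$ for all $\alpha$, so its sheaf
$\sT$ is zero. By Lemma \ref{lem:fm}(ii) and Step 1, all rational points of
$(D,D+1/e)$ are exact. In particular the $z_l$ now generate $\ker\phi$ in all
degrees in $[D,D+1/e)$, and we may pass to $D+1/e$.
\end{proof}

\subsection{The ideal of generalized invariants}

Given a homogeneous ideal $J\subset\Theta$, say that $f$ is \emph{invariant
modulo $J$} if $f\in\Theta^b+J$ for every block $b$. We construct a family of
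homogeneous elements $f_i$, a priori infinite, by induction on the degree $d\in
e^{-1}\Z_{>0}$. Let $I_{<d}$ be the ideal generated by the $f_i$ of degree less
than $d$. The $f_i$ of degree $d$ are chosen to represent a basis of the space of
elements of $\Theta_d$ which are invariant modulo $I_{<d}$, taken modulo
$I_{<d}$. Let $I$ be the ideal generated by all the $f_i$. The construction shows
that
\begin{equation}\label{eq:max}
\text{a homogeneous element of positive degree which is invariant modulo $I$
lies in $I$.}
\end{equation}
In particular $I$ contains every element of $R$ of positive degree.

\begin{lem}\label{lem:indep}
In any relation $\sum a_if_i=0$, every $a_i$ lies in $I$.
\end{lem}

\begin{proof}
For each $i$ and $b$, write $f_i=f_i^b+\sum_jc^b_{ij}f_j$ with
$f_i^b\in\Theta^b$, where the sum runs over finitely many $f_j$ of lower degree.
A given relation involves finitely many indices. We may enlarge these to a
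finite set which contains, along with $i$, every $j$ occurring in these
expressions. Let $F$ be free on generators $\epsilon_i$ indexed by this set, with
$\phi(\epsilon_i)=f_i$. The bases $\epsilon_i^b=\epsilon_i-\sum_j
c_{ij}^b\epsilon_j$ satisfy the hypothesis of Proposition \ref{prop:syz}; note
that $f_i^b\ne0$, so $\deg f_i\in e_b^{-1}\Z$. It suffices to show by induction
on $l$ that $z_l\in IF$.

By \eqref{eq:tri} and induction, $z_l\in F^b+IF$ for all $b$. Write
$z_l=\sum a_i\epsilon_i$, and suppose some $a_i\notin I$. Among such $i$, choose
one with $d=\deg f_i$ maximal. The change of basis is triangular, so $a_i$ is
congruent modulo $I$ to the coefficient of $\epsilon^b_i$ in $z_l$. Hence $a_i$
is invariant modulo $I$, and by \eqref{eq:max} it is a nonzero constant. But then
$z_l$ gives a linear dependence modulo $I_{<d}$ among the $f_j$ of degree $d$,
contrary to their choice.
\end{proof}

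\begin{prop}\label{prop:ci}
The family consists of exactly $n+1$ elements $f_0,\dots,f_n$, and they have no
common zero.
\end{prop}

\begin{proof}
Following Lech \cite{Le}, call a family \emph{independent} if the coefficients
of every relation lie in the ideal the family generates. Suppose that
$(uv,g_1,g_2,\dots)$ is independent. We claim that $(v,g_1,g_2,\dots)$ is
independent, and that
\[
(uv,g_1,g_2,\dots):u=(v,g_1,g_2,\dots).
\]
If $au=a'uv+\sum c_ig_i$, then multiplying by $v$ gives a relation in which $uv$
has coefficient $a-a'v$. This proves the formula. If $av+\sum c_ig_i=0$, then
multiplying by $u$ shows that $a=a'uv+\sum a_ig_i$ for some $a'$ and $a_i$.
Substituting gives $c_i+a_iv\in(uv,g_1,\dots)$, which proves independence.

The family $(f_i)$ is independent by Lemma \ref{lem:indep}. Since $\Theta$ is
perfect, so is $(f_i^q)$ for each power $q$ of $p$. Given distinct members
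$f_0,\dots,f_r$, we apply the claim $r+1$ times. It shows that the colon ideal of
$(f_i^q)_i$ by $(f_0\cdots f_r)^{q-1}$ is contained in $I$. In particular
\[
(f_0\cdots f_r)^{q-1}\notin(f_0^q,\dots,f_r^q).
\]
Suppose that $f_0,\dots,f_r$ satisfied a polynomial equation over $k$. For large
$q$, multiply it by the monomial which turns one of its terms of least total
exponent into a multiple of $(f_0\cdots f_r)^{q-1}$. All other terms then lie in
$(f_0^q,\dots,f_r^q)$, a contradiction.

So the $f_i$ are algebraically independent, and there are at most $n+1$ of them.
They have no common zero, since $I$ contains the elements of $R$ of positive
degree. As $L$ is ample, there are at least $n+1$.
\end{proof}

We order the $f_i$ by degree. They form a regular sequence by Lemma
\ref{lem:koszul}, and $f_j$ is invariant modulo $(f_0,\dots,f_{j-1})$.

\section{Polynomial invariants}

\subsection{A Reynolds operator}

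\begin{lem}\label{lem:rey}
There is a graded $R$-linear retraction $\rho:\Theta\to R$.
\end{lem}

\begin{proof}
Since $\pi$ is ramified, $\omega_X\cong\sO_X(-h)$ with $h>0$. Let $0\ne\eta\in
H^n(X,\omega_X)$. We first show that $\pi^*\eta\in H^n(A,L^{-h})$ is nonzero.

The group $H^1(G,A)$ is torsion, so for a suitable origin the orbit $G0$ consists
of torsion points. Then $[m]$ commutes with $G$ for infinitely many $m$ prime to
$p$. It induces an endomorphism $\varphi$ of $X$ of degree $m^{2n}$, and
$\varphi^*\sO_X(1)=\sO_X(m^2)$ by Lemma \ref{lem:cl}. The field trace shows that
$\varphi^*\eta\ne0$ in $H^n(X,\sO_X(-hm^2))$.

Each inclusion $\sO_X(j)\to\pi_*L^j$ splits locally: twist a splitting for $j=0$
over the smooth locus, and extend by reflexivity. The cokernels are therefore
Cohen--Macaulay sheaves of dimension $n$. They are periodic in $j$ up to twisting
by an ample line bundle, so they have no $H^{n-1}$ for $j\ll0$. Thus
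$[m]^*\pi^*\eta=\pi^*\varphi^*\eta\ne0$ for large $m$, and $\pi^*\eta\ne0$.

It follows that $\eta$ remains nonzero in $H^n(\tA,L^{-h})$. By Serre duality, a
functional on this space which is nonzero on $\eta$ yields a retraction of the
direct image of $L^{-h}$ from $\tA$ onto $\sO_X(-h)$. Twisting this over the
smooth locus defines $\rho$ in integral degrees. We let $\rho$ be zero in the
other degrees.
\end{proof}

\subsection{Lifting generalized invariants}

\begin{lem}\label{lem:lift}
Let $j<n$, suppose $f_0,\dots,f_{j-1}\in R$, and let $J\subset R$ be the ideal
they generate. Then $f_j\in R+J\Theta$.
\end{lem}

\begin{proof}
Let $Y\subset A$ be the zero scheme of $J$. It is a complete intersection of
dimension $n-j>0$. Put $f=f_j$ and $x=\deg f$. By Lemma \ref{lem:koszul}(iii), the
restriction of $f$ to the preimage of $Y$ in $\tA$ is nonzero.

\medskip
\noindent\emph{Step 1. The degree $x$ is an integer, and $f$ restricts to an
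element of $H^0(Y,L^x)^G$.}

Work at a sufficiently divisible level $A_m\to A$, where $L^x$ is a line bundle
$M$, and let $Y_m$ be the preimage of $Y$. Let $\sG$ be the group scheme of lifts
of $G$ to $A_m$. Let $\sG_E\subset\sG$ consist of the lifts of $G_E$ which
preserve $E$. The $\sG_E$ generate $\sG$, because the $G_E$ generate $G$ and
$\prod E[m]\to A[m]$ is faithfully flat when $A=A^+$.

Choose $N>0$ with $Nx\in\Z$. Let $\hat\sG$ be the group scheme of lifts of
elements of $\sG$ to $M$ which induce the given action on $M^N=L^{Nx}$. It acts
on $H^0(Y_m,M)$, and the kernel of $\hat\sG\to\sG$ is the group $\mu_N$ of
scalars. Modulo $J$, the element $f$ lies in $\Theta^E$. So for $m$ sufficiently
divisible, both $M$ and a representative of $f$ are pulled back from the
$\PP^1$-bundle $A_m/\sG_E$. The resulting action of $\sG_E$ on $M$ lies in
$\hat\sG$, since the Picard group of that bundle injects into $\Pic(A_m)$.

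The stabilizer of $f|_{Y_m}$ in $\hat\sG$ therefore maps onto $\sG$. It meets
$\mu_N$ trivially, as $f|_{Y_m}\ne0$. So it defines a descent of $M$ to a
$G$-equivariant line bundle on $A$ which is pulled back from each $A/G_E$. By
Lemma \ref{lem:cl}, $x\in\Z$. We may thus take $N=1$. Then $f|_{Y_m}$ is
$\sG$-invariant, and it descends to $Y$.

\medskip
\noindent\emph{Step 2.} Replace $f$ by $f-\rho(f)$, so that $\rho(f)=0$. We must
show that $f$ vanishes on $Y$. Since $Y$ has no embedded components, it suffices
to prove this near a general closed point $y$ of each component.

Let $B_0\ne0$ be the abelian subvariety generated by differences of points of
the component, and let $H=H(B_0)$. The group $G_y$ fixes the component pointwise,
so $G_y\subset H$. Apply Subsection \ref{ss:cover} to $(A,H)$, obtaining $A'$,
$W'$ and $\sK$. The factors $(A_i,W_i)$ are blocks $b_i$. Let $T\to A$ be the
$\mathbb G_m$-torsor with $\sO_T=\bigoplus_{l\in\Z}L^l$, and let $T'$ be its
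pullback to $A'$. We view $f$ as a $G$-invariant section of $\sO_T/J\sO_T$. All
our retractions are $R$-linear, so they localize over $X$.

The retractions $\rho_{b_i}$ act on different tensor factors of $\Theta$, and each
fixes $f$ modulo $J$. Their product restricts to a retraction
$\sO_{T'}\to\sO_{T'/W'}$. Since $\tA\to A'$ is faithfully flat, this retraction
fixes $f$ in $\sO_{T'}/J\sO_{T'}$. Hence $f$ lies in the submodule
$\sO_{T'/W'}/J\sO_{T'/W'}$, where it is $\sK$-invariant. By Lemmas
\ref{lem:parabolic} and \ref{lem:ascend}(i), there is locally a function $c$ on
$A'/W'$ with $\Tr(c)=1$. So $f=\Tr(cf)$ is locally represented by a function on
$T/H$.

Let $t\in T$ lie over $y$. Since $G_y\subset H$, the map $T/H\to T/G$ is \'etale
at the image of $t$. Thus in $\hat\sO_{T,t}$, the element $f$ is congruent modulo
$J$ to an element $g$ of the completed local ring of $T/G$. By $G$-invariance,
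the same congruence holds at every point of the orbit of $t$. We may therefore
apply $\rho$, and we get $g\equiv\rho(f)=0$ modulo $J$. So $f$ vanishes near $y$.
\end{proof}

\subsection{Proofs of the theorems}\label{ss:end}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Suppose first that $p>0$. By Lemma \ref{lem:lift}, we may successively change
$f_0,\dots,f_{n-1}$ so that they lie in $R$, without changing the ideals
$(f_0,\dots,f_j)$. Let $J\subset R$ be the ideal they generate, and let
$\bar\Theta=\Theta/J\Theta$. The $\rho_b$ act on $\bar\Theta$, and $f_n$ is a
nonzerodivisor there which commutes with each of them.

Let $u\in\bar\Theta$ be homogeneous of positive degree and fixed by every
$\rho_b$. By \eqref{eq:max}, $u=f_nu'$ for some $u'$. Cancelling $f_n$ shows that
$u'$ is again fixed by every $\rho_b$. By induction on the degree, $u\in k[f_n]$.

Using $\rho$, we conclude that $R/J$ is a graded subring and a direct summand of
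the polynomial ring $k[f_n]$. A direct summand of a normal domain is normal, and
$\dim R/J\ge1$. So $R/J$ is a normal graded domain of dimension 1, that is, a
polynomial ring in one variable. Hence $R$ is generated by $n+1$ elements, as
required.

Now suppose $p=0$. Spread out $(A,G,L)$, the root curves, and the kernel of
$\prod E\to A$ over a finitely generated subring of $k$. Embed this subring in a
complete discrete valuation ring whose residue field is algebraically closed of
positive characteristic prime to $|G|\chi(L)$. Fixed loci are then smooth over
the base, so the two fibers have the same reflections and reflecting
hypersurfaces. In either fiber, an equivariant line bundle comes from $\Cl(X)$ if
and only if each reflection acts trivially on it along its hypersurfaces.

The special fiber is a root pair with the direct summand property. On it, $L$ is
a power $M^r$ of the generator. As $r^n$ divides $\chi(L)$, the integer $r$ is
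invertible on the base. So $M$ lifts uniquely through each infinitesimal
thickening, and hence over the base, to an equivariant $r$th root of $L$. This
root satisfies the condition on reflections, so $r=1$. Finally, the formation of
$H^0(A,L^j)^G$ commutes with base change. By Nakayama's lemma and the case $p>0$,
the ring $R$ is generated by $n+1$ elements.
\end{proof}

We will use the fact that a direct summand of a regular $k$-algebra is a direct
summand of each of its finite extensions. This follows by base change from the
case of regular rings \cite{Ho}. The affine charts of a product of weighted
projective spaces and an abelian variety are such summands.

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $(A,G)$ has the direct summand property, then $X=X'/\sK$ has the stated form,
by Lemmas \ref{lem:free} and \ref{lem:ascend} and Theorem \ref{thm:poly}.
Conversely, if the stabilizers of $\sK$ are linearly reductive, then taking
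invariants is exact \cite[Theorem 3.2]{AOV}. So $\sO_X$ is a pure subring, and
thus locally a summand, of the structure sheaf of the product. The fact just
recalled now applies.
\end{proof}

\begin{proof}[Proof of (a)$\Leftrightarrow$(b)$\Rightarrow$(c) in Theorem
\ref{thm:main}]
If (b) holds, then $X=A_1/W_1$, which is a weighted projective space by Lemma
\ref{lem:ascend} and Theorem \ref{thm:poly}. Also (c) holds by Proposition
\ref{prop:steinberg}.

Suppose (a) holds. The direct summand property follows from the fact above.
Choose a well-formed presentation of $X$. By Lemma \ref{lem:free}, $X'\to X$ is a
$\sK$-torsor over an open set $U$ with complement of codimension at least 2.
Shrinking $U$, we may assume that it is the quotient of an open subset of
$\mathbb A^{n+1}$ by a free action of $\mathbb G_m$.

By purity, a connected finite \'etale cover of $U$ gives a connected graded finite
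\'etale cover of $\mathbb A^{n+1}$. This has a single point over the origin, so it
is trivial. Thus $\sK$ is connected, and so commutative. If $\sK\ne1$, it has a
quotient $\mu_p$ or $\alpha_p$, which gives a torsor over $U$ with reduced total
space. However $H^0(U,\sO_U)=k$, so $H^1(U,\mu_p)=\Cl(X)[p]=0$. Likewise
$H^1(U,\alpha_p)$ is the kernel of Frobenius on $H^1(U,\sO_U)$, which is zero
because toric varieties are Frobenius split. Hence $\sK=1$ and $X=X'$. Finally,
$\Cl(X)\cong\Z$ forces $r=1$ and $B=0$.
\end{proof}

\section{The five exceptions}

By \cite[Theorem 2.5 and \S4.3]{R}, an irreducible crystallographic reflection
group without translations has a weighted projective space as its quotient unless
it is one of the following. In each case $A$ is supersingular.
\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
$G$ & $p$ & $n$ & action\\
\hline
$2.S_5$ & 5 & 2 & no global fixed point\\
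$2.\Alt_6$ & 3 & 2 & no global fixed point, polarization of degree 3\\
$\pm\PU_3(\F_3)$ & 3 & 3 & no global fixed point\\
$2_-^{1+6}.3^{1+2}.Z_2$ & 2 & 4 & fixes the origin\\
$\pm\SU_5(\F_2)$ & 2 & 5 & fixes the origin\\
\hline
\end{tabular}
\end{center}
So the next proposition gives (c)$\Rightarrow$(a), and completes the proof of
Theorem \ref{thm:main}.

\begin{prop}
In each of the five cases, $A$ has a point which is not a Steinberg point.
\end{prop}

We use two standard facts. The kernel of the action of $\Lin(G)$ on $\Lie(A)$ is a
$p$-group. Also, a nontrivial $d$-dimensional representation of $\SU_d(\F_p)$ in
characteristic $p$, for $(d,p)=(3,3)$ or $(5,2)$, is the natural one up to an
automorphism. Note that if a reflection $s$ acts nontrivially on $\Lie(A)$, then
the image of $s-1$ there is $\Lie(E_s)$. The reflections in the first two groups
can be read off from \cite{Co} or from their character tables.

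\subsection{Odd characteristic}

In the first three cases, $G$ has a central element $z$ with $\Lin(z)=-1$. It has
$4^n$ fixed points, so a Sylow $p$-subgroup $S$ fixes one of them, say $x$. Then
$G_x$ is a proper subgroup containing $z$ and $S$. If (S1) fails at $x$, we are
done. So assume that it holds, in which case $S\subset W_x$.

For $2.S_5$, the reflections lie over the transpositions. A subgroup of $S_5$
generated by transpositions and containing a 5-cycle is all of $S_5$. This would
give $G_x=G$, so in this case (S1) does fail.

For $2.\Alt_6$, the reflections are the elements of order 3 over one conjugacy
class, which we may take to be the 3-cycles. The only proper subgroup of $\Alt_6$
which is generated by 3-cycles and contains $\langle(123),(456)\rangle$ is that
group itself. So $W_x=S$. It has two root curves $E_1$ and $E_2$, which are
orthogonal and are conjugate under $G$. Their intersection is fixed by an
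automorphism of $E_1$ of order 3, so it is infinitesimal. If (S2) held, the
intersection would be trivial, and $A$ would be the orthogonal product $E_1\times
E_2$. The degree of the polarization would then be a square, whereas it is 3.

For $\pm\PU_3(\F_3)$, the group acts on $\Lie(A)$ through its natural unitary
representation. A proper subgroup containing $z$ and $S$ preserves the isotropic
line $\ell$ fixed by $S$. If a unitary transformation $s$ preserves $\ell$ and
$s-1$ has rank 1, then the image of $s-1$ lies in $\ell^\perp$. So the tangent
lines to the root curves of $W_x$ lie in a plane. On the other hand, $S$ is
nonabelian of order 27, and it acts faithfully on the abelian subvariety generated
by those curves. A faithful rational-valued character of $S$ has degree at least
6, so this subvariety has dimension 3. Thus (S2) fails.

\subsection{Characteristic 2}

For $\pm\SU_5(\F_2)$, the sign acts trivially on $\Lie(A)$, and $\SU_5(\F_2)$ acts
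by its natural representation over $\F_4$. A reflection is therefore $\pm t$ with
$t$ a transvection. The transvections form one conjugacy class, with one for each
isotropic line, and $t$ and $-t$ cannot both be reflections. So $E\mapsto\Lie(E)$
is a bijection from root curves to isotropic lines. Two distinct root curves are
orthogonal exactly when their reflections commute, that is, when their lines are
orthogonal.

Let $\ell_1,\dots,\ell_5$ be the five lines in a totally isotropic plane, with
root curves $E_1,\dots,E_5$. Let $x$ be a general point of $E_4+E_5$. The root
curves of $W_x$ are those orthogonal to $E_4$ and $E_5$. The plane is maximal
isotropic, so these are just $E_1$, $E_2$ and $E_3$. They generate a threefold,
but their tangent lines span only a plane. Thus (S2) fails.

Finally, consider the reflections whose root curves are orthogonal to $E_5$. They
correspond to the isotropic lines in $\ell_5^\perp$ other than $\ell_5$. Two such
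lines are orthogonal only if they are coplanar with $\ell_5$, so the graph of
these root curves is connected. The curves span the fourfold $E_5^\perp$, and
their tangent lines span the 4-dimensional space $\ell_5^\perp$. Hence Subsection
\ref{ss:cover} gives a root pair $(A_1,W_1)$ of dimension 4, fixing the origin,
with $A_1\to E_5^\perp$ \'etale. At a general point of $E_4\subset A_1$, the root
curves of the stabilizer are again $E_1$, $E_2$ and $E_3$, so (S2) fails. By the
implication (a)$\Rightarrow$(c), the quotient $A_1/W_1$ is not a weighted
projective space. This pair must therefore appear in the table, and by dimension
it is the remaining case. \qed

\end{document}
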